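\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short proof of nonuniqueness for sharp CR mappings between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D'Angelo and Lebl proved that the sharp examples in the degree estimate for monomial mappings from the three-sphere fail to be unique in infinitely many degrees. Their degrees come from a Pell equation and from several congruences. We obtain all of their odd degrees from one elementary convexity lemma, which makes the positivity of the coefficients automatic. Each congruence then amounts to the equality of two fractions. The same lemma yields a further congruence, and it shows that the number of sharp examples of odd degree is unbounded. We also give a brief proof of their theorem that gaps in the target dimension eventually stop.
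\end{abstract}

\maketitle

\section{Introduction}

This paper concerns polynomials $p(x,y)$ that have nonnegative coefficients and equal $1$ on the line $x+y=1$. They correspond to monomial CR mappings between spheres, as we recall in Section 2. Such a polynomial of degree $d$ has at least $\frac{d+3}{2}$ terms \cite{DKR}, and for odd $d$ a group-invariant polynomial $f_d$ attains the bound. Polynomials with the fewest terms for their degree are called {\it sharp}.

The main result of D'Angelo and Lebl in \cite{DL} is that sharp polynomials are often not unique, even when we allow the variables to be interchanged. Uniqueness fails when $d$ is even, when $d\ge 7$ is congruent to $3$ mod $4$ or to $1$ mod $6$, and when $d^2=12k^2+1$ for a positive integer $k$. Our purpose is to give a simpler proof of this result.

The proof in \cite{DL} subtracts from $f_d$ a polynomial vanishing on the line. Two new terms appear, and so two old terms must cancel while all other coefficients stay nonnegative. Three separate calculations establish these facts for the three families of odd degrees. The hardest, for $3$ mod $4$, requires expanding radicals into double sums, evaluating the sums by generating functions, and then estimating quotients of factorials. Lebl and Lichtblau \cite[Section 8]{LL} developed the subtraction into a general construction, which has been run by computer up to degree $1250$ \cite{L}. See \cite[Section 7]{DGL} for a later account.

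We use the same subtraction, and the idea of comparing ratios of consecutive coefficients also comes from \cite{DL}. The new point, proved in Section 3, is that positivity never has to be checked. The quotients of the coefficients of $f_d$ by those being subtracted always form a strictly log-convex sequence. If two neighbors in such a sequence agree, then all other members are larger. Thus, once two neighboring terms cancel, the rest are positive.

In Section 4 each family of odd degrees becomes one row of a table. The Pell equation needs no row, because its solutions $d$ are all congruent to $1$ mod $6$. With no further work we add the degrees congruent to $11$ mod $18$. We also answer a question from \cite[Section 2]{LL} by showing that the number of sharp polynomials of odd degree is unbounded. We have not found these two consequences in the literature.

Section 5 treats the other theorem of \cite{DL}, on the absence of gaps in large target dimension. An explicit formula replaces the solution of the postage stamp problem.

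\section{CR Mappings and Sharp Polynomials}

Let $\mathcal H(n)$ be the set of polynomials in $n$ real variables that have nonnegative coefficients and equal $1$ when $x_1+\dots+x_n=1$. Let $\mathcal H(n,d)$ consist of those of degree $d$. Suppose that $p=\sum c_\alpha x^\alpha\in\mathcal H(n,d)$ has $N$ terms and that $d\ge1$. The monomial mapping $F$ with components $\sqrt{c_\alpha}\,z^\alpha$ satisfies
\[
\|F(z)\|^2=p(|z_1|^2,\dots,|z_n|^2).
\]
Hence $F$ sends $S^{2n-1}$ to $S^{2N-1}$, and it is a proper mapping of degree $d$ from the ball ${\bf B}_n$ to the ball ${\bf B}_N$. Two proper mappings $F$ and $G$ are {\it spherically equivalent} if $G=\psi\circ F\circ\phi$ for automorphisms $\phi$ and $\psi$ of the balls.

We call $p\in\mathcal H(2,d)$ {\it sharp} if no element of $\mathcal H(2,d)$ has fewer terms. The polynomials {\it equivalent} to $p$ are $p(x,y)$ and $p(y,x)$. {\it Uniqueness fails} in degree $d$ if $\mathcal H(2,d)$ contains two inequivalent sharp polynomials.

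We quote two results, both of which are also taken as known in \cite{DL}.

\medskip

1) \cite{DKR}. Every element of $\mathcal H(2,d)$ has at least $\frac{d+3}{2}$ terms. Therefore an element with $\lceil\frac{d+3}{2}\rceil$ terms is sharp.

2) \cite{D1}. If two proper polynomial mappings $F$ and $G$ between balls preserve the origin and are spherically equivalent, then $G=V\circ F\circ U$ for unitary maps $U$ and $V$.

\medskip

Neither result enters the construction of the polynomials. The first allows us to call them sharp, and the second is used only in Corollary 2.

\section{A Convexity Lemma}

For nonnegative integers $a$ and $b$, not both zero, and for $n\ge1$, put
\[
w(a,b)=\frac{(a+b-1)!}{a!\,b!},\qquad
L_n(x,y)=n\sum_{a+2b=n}w(a,b)\,x^ay^b .
\]
These are the Lucas polynomials. We begin with a case of the classical Girard--Waring formula, together with its usual proof.

\begin{lem}
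On the line $x+y=1$ we have $L_n=1+(-y)^n$.
\end{lem}

\begin{proof}
The binomial theorem gives an identity of formal power series in $t$:
\[
-\log(1-xt-yt^2)=\sum_{r\ge1}\frac{(xt+yt^2)^r}{r}=\sum_{n\ge1}L_n\frac{t^n}{n}.
\]
On the line, $1-xt-yt^2=(1-t)(1+yt)$. Hence the left-hand side equals $\sum_{n\ge1}\bigl(1+(-y)^n\bigr)t^n/n$ there.
\end{proof}

For odd $d$ it follows that
\[
f_d=L_d+y^d
\]
lies in $\mathcal H(2,d)$. It has $\frac{d+3}{2}$ terms, and its terms of degree $d$ are $x^d+y^d$. It is the group-invariant sharp polynomial of \cite{D2} and \cite{DL}. For even $m$, the lemma says that $L_m-1-y^m$ vanishes on the line.

The ratio of two consecutive coefficients of a Lucas polynomial is
\begin{equation}\label{rho}
\rho(a,b)=\frac{w(a-2,b+1)}{w(a,b)}=\frac{a(a-1)}{(b+1)(a+b-1)}
\qquad(a\ge2,\ b\ge0).
\end{equation}
The next lemma is the only estimate in the proof.

\begin{lem}
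Let $m,j,k$ be positive integers with $m$ even, and put
\[
q_t=\frac{w(m-2t+j,\;t+k)}{w(m-2t,\;t)}\qquad(t=0,1,\dots,m/2).
\]
Then the ratios $q_{t+1}/q_t$ are strictly increasing in $t$. In particular, if $q_s=q_{s+1}$, then $q_t>q_s$ for all $t$ other than $s$ and $s+1$.
\end{lem}

\begin{proof}
For $a\ge2$ and $b\ge1$, formula \eqref{rho} gives
\[
E(a,b):=\frac{\rho(a+2,b-1)}{\rho(a,b)}
=\frac{a+2}{a-1}\Bigl(1+\frac1a\Bigr)\Bigl(1+\frac1b\Bigr)\Bigl(1-\frac1{a+b}\Bigr).
\]
The first factor is strictly decreasing in $a$. The product of the other three is nonincreasing in $a$, because
\[
\Bigl(1+\frac1a\Bigr)\Bigl(1-\frac1{a+b}\Bigr)=1+\frac{b-1}{a(a+b)}.
\]
By symmetry that product is also nonincreasing in $b$. Therefore $E(a,b)>E(a+j,b+k)$.

Now let $0<t<m/2$ and take $(a,b)=(m-2t,t)$. Then
\[
\frac{q_{t+1}/q_t}{q_t/q_{t-1}}=\frac{E(a,b)}{E(a+j,b+k)}>1 .
\]
If the ratio at $s$ equals $1$, then the earlier ratios are less than $1$ and the later ones exceed $1$. The last assertion follows.
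\end{proof}

Every coincidence between suitable values of $\rho$ now produces a sharp polynomial.

\begin{thm}
Let $A>a\ge2$ and $B>b\ge0$ be integers, with $A$ odd and $a$ even. Suppose that
\[
\rho(A,B)=\rho(a,b).
\]
Put $d=A+2B$, $m=a+2b$, $j=A-a$, and $k=B-b$. Then
\begin{equation}\label{g}
g=f_d-c\,x^jy^k\,(L_m-1-y^m),\qquad\text{where } c=\frac{d\,w(A,B)}{m\,w(a,b)},
\end{equation}
lies in $\mathcal H(2,d)$, has $\frac{d+3}{2}$ terms, and is not equivalent to $f_d$. Its terms of degree $d$ are $x^d+y^d$.
\end{thm}

\begin{proof}
By Lemma 1, $g=1$ on the line. Give $x^uy^v$ the {\it weight} $u+2v$, so that $L_d$ contains precisely the monomials of weight $d$.

Since $d=m+j+2k$, each monomial $x^{m-2t+j}y^{t+k}$ of $x^jy^kL_m$ occurs in $L_d$. In the notation of Lemma 2 we have $cm=d\,q_b$. Hence the coefficient of this monomial in $L_d-c\,x^jy^kL_m$ is
\[
d\,w(m-2t,t)\,(q_t-q_b).
\]
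By hypothesis $q_{b+1}/q_b=\rho(A,B)/\rho(a,b)=1$. By Lemma 2 the coefficient is therefore zero for $t=b$ and $t=b+1$, and positive for all other $t$. Thus exactly two terms of $f_d$ disappear, and the rest remain positive.

Formula \eqref{g} also adds the two terms
\begin{equation}\label{new}
c\,x^jy^k\qquad\text{and}\qquad c\,x^jy^{k+m}.
\end{equation}
They are divisible by $x$ and have weights $d-m$ and $d+m$, so neither monomial occurs in $f_d$. Hence $g$ has nonnegative coefficients and as many terms as $f_d$. Also $g-f_d$ has degree $j+k+m=d-k<d$, so the terms of top degree are unchanged.

Finally, the two terms in \eqref{new} contain the same power of $x$. No two terms of $f_d(x,y)$ do so, nor do any two terms of $f_d(y,x)$. Thus $g$ is not equivalent to $f_d$.
\end{proof}

\noindent
{\bf Example}. Since $\rho(9,1)=4=\rho(4,0)$, we may take $d=11$ and $m=4$. Here
\begin{align*}
f_{11}&=x^{11}+11x^9y+44x^7y^2+77x^5y^3+55x^3y^4+11xy^5+y^{11},\\
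g&=f_{11}-11x^5y\,(x^4+4x^2y+2y^2-1-y^4)\\
&=x^{11}+55x^5y^3+55x^3y^4+11xy^5+11x^5y+11x^5y^5+y^{11}.
\end{align*}

\section{Theorem 2 and Its Corollaries}

We can now prove the main result. Parts 1) through 4) are the nonuniqueness statements in Theorems 1 and 2 and Corollary 2 of \cite{DL}.

\begin{thm}
Uniqueness fails in degree $d>0$ in each of the following cases.

1) $d\ge7$ and $d$ is congruent to $3$ mod $4$.

2) $d\ge7$ and $d$ is congruent to $1$ mod $6$.

3) $d^2=12k^2+1$ for a positive integer $k$.

4) $d$ is even.

5) $d$ is congruent to $11$ mod $18$.

\noindent
In each case $\mathcal H(2,d)$ contains at least three different polynomials with $\lceil\frac{d+3}{2}\rceil$ terms.
\end{thm}

\begin{proof}
For 1), 2), and 5), apply Theorem 1 to the rows of the following table, where $\ell$ is any positive integer. The last column comes from substituting either pair into \eqref{rho}.
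\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
d & (A,B) & (a,b) & \rho(A,B)=\rho(a,b)\\ \hline
4\ell+3 & (4\ell+1,\ 1) & (2\ell,\ 0) & 2\ell\\
6\ell+1 & (2\ell+1,\ 2\ell) & (2,\ 1) & 1/2\\
18\ell-7 & (12\ell-3,\ 3\ell-2) & (4\ell,\ \ell-1) & 4(4\ell-1)/(5\ell-2)
\end{array}
\]
The three polynomials are $g(x,y)$, $f_d(x,y)$, and $f_d(y,x)$. The last two differ because, for $d\ge5$, $f_d$ contains $x^{d-2}y$ but not $xy^{d-2}$.

Case 3) is contained in case 2). Indeed, $d=2r+1$ with $r\ge1$ and $r(r+1)=3k^2$. Suppose that $3$ does not divide $r$. Then $3$ divides $r+1$, and the coprime integers $r$ and $(r+1)/3$ have product $k^2$. Hence $r$ is a square congruent to $2$ mod $3$, which is impossible. Thus $d\ge7$ and $d$ is congruent to $1$ mod $6$.

For 4) we use the construction of \cite{DL}. For each odd $e$ with $1\le e<d$, put
\[
u_e=L_e+y^ef_{d-e}.
\]
By Lemma 1, $u_e\in\mathcal H(2,d)$. It has $\frac{e+1}{2}+\frac{d-e+3}{2}=\frac d2+2$ terms. Its only terms involving a single variable are $x^e$ and $y^d$. Hence these $d/2$ polynomials are pairwise inequivalent, and none is symmetric. This settles $d\ge4$. For $d=2$ use $u_1=x+xy+y^2$ and $(x+y)^2$.
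\end{proof}

The degrees $\frac12\bigl((7+4\sqrt3)^n+(7-4\sqrt3)^n\bigr)$, $n\ge1$, listed in \cite{DL} satisfy the equation in 3). Corollary 2 of \cite{DL} also records that uniqueness holds in degrees $1$, $3$, $5$, and $9$, the last by a computer search. We do not revisit those four degrees; see \cite{LL} and \cite{L} for the classification in odd degrees through $21$.

The proof of 4) shows that the number of sharp polynomials tends to infinity through even degrees. The second row of the table gives the analogous conclusion along a sequence of odd degrees.

\begin{cor}
For each $\ell\ge1$ there are at least $\ell+1$ pairwise inequivalent sharp polynomials of degree $d=6\ell+1$.
\end{cor}

\begin{proof}
By \eqref{rho}, $\rho(b+1,b)=1/2$ for every $b\ge1$. We may therefore apply Theorem 1 with $(A,B)=(2\ell+1,2\ell)$ and $(a,b)=(2i,2i-1)$, for $1\le i\le\ell$. We obtain sharp polynomials $g_1,\dots,g_\ell$, none equivalent to $f_d$. They are distinct, since the lowest weight occurring in $g_i$ is $d-(6i-2)$.

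Suppose that $\ell\ge2$. The two cancelled terms contain $y^{2\ell}$ and $y^{2\ell+1}$, so each $g_i$ retains the monomial $x^{d-4}y^2$. None contains $x^2y^{d-4}$, because every exponent of $x$ in $g_i$ is odd or zero. Hence interchanging the variables never takes one of them to another.
\end{proof}

We return to mappings between spheres. The following corollary contains Corollary 1 and Theorem 2 of \cite{DL} in their geometric form.

\begin{cor}
Let $d$ be any of the odd degrees in Theorem 2, and put $N=\frac{d+3}{2}$. Then there are two spherically inequivalent monomial mappings from $S^3$ to $S^{2N-1}$ of degree $d=2N-3$.
\end{cor}

\begin{proof}
Let $F$ and $G$ be the mappings associated with $f_d$ and $g$. Both preserve the origin. If they were spherically equivalent, then by 2) of Section 2 we would have $\|G(z)\|^2=\|F(Uz)\|^2$ for a unitary map $U$. Comparing terms of top degree shows that $U$ preserves $|z_1|^{2d}+|z_2|^{2d}$. On the unit sphere this function attains its maximum precisely on the two coordinate axes. Hence $U$ permutes the axes, and $g$ is equivalent to $f_d$. This contradicts Theorem 1.
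\end{proof}

\section{Target Dimensions Without Gaps}

The {\it minimal embedding dimension} of a proper mapping $F:{\bf B}_n\to{\bf B}_N$ is $N$ when no mapping spherically equivalent to $F$ has a component that vanishes identically. In low codimension some values of $N$ are impossible; see \cite{HJY} and its references. The next result is Theorem 3 of \cite{DL}, where it is obtained by iterating two operations and applying Sylvester's formula. We write down examples of the same kind directly, as averages of the familiar generalized Whitney mappings.

\begin{thm}
If $N\ge n^2-2n+2$, then there is a proper monomial mapping from ${\bf B}_n$ to ${\bf B}_N$ with minimal embedding dimension $N$.
\end{thm}

\begin{proof}
It is enough to find $p\in\mathcal H(n)$ with exactly $N$ terms, none of them constant. Indeed, $1$ and the components of the associated mapping are then linearly independent, so the image lies in no affine hyperplane. Automorphisms of the ball are linear fractional, and hence this property is preserved by spherical equivalence.

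For $n=1$ take $p=(x+x^2+\dots+x^N)/N$. For $n\ge2$ write $N=q(n-1)+r$ with $1\le r\le n-1$. Since $N>(n-1)^2$, we have $q\ge n-1\ge r$. Put
\[
W_k=(x_1+\dots+x_{n-1})(1+x_n+\dots+x_n^{k-1})+x_n^k,
\qquad p=\frac1r\sum_{k=q-r+1}^{q}W_k .
\]
On the hyperplane the first factor in $W_k$ is $1-x_n$, and hence $W_k=1$ there. Thus $p\in\mathcal H(n)$. Its monomials are the $q(n-1)$ products $x_ix_n^h$ with $1\le i<n$ and $0\le h<q$, together with the $r$ powers $x_n^{q-r+1},\dots,x_n^q$. There are $N$ of them, and none is constant.
\end{proof}

\begin{thebibliography}{DKR}

\bibitem[D1]{D1} J. P. D'Angelo, Proper holomorphic maps between balls of different dimensions, {\it Michigan Math. J.} 35 (1988), 83--90.

\bibitem[D2]{D2} J. P. D'Angelo, Polynomial proper maps between balls, {\it Duke Math. J.} 57 (1988), 211--219.

\bibitem[DGL]{DGL} J. P. D'Angelo, D. Grundmeier, and J. Lebl, Rational sphere maps, linear programming, and compressed sensing, arXiv:1911.05559.

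\bibitem[DKR]{DKR} J. P. D'Angelo, \v S. Kos, and E. Riehl, A sharp bound for the degree of proper monomial mappings between balls, {\it J. Geom. Anal.} 13 (2003), 581--593.

\bibitem[DL]{DL} J. P. D'Angelo and J. Lebl, Complexity results for CR mappings between spheres, {\it Internat. J. Math.} 20 (2009), 149--166. We follow the numbering of arXiv:0708.3232.

\bibitem[HJY]{HJY} X. Huang, S. Ji, and W. Yin, On the third gap for proper holomorphic maps between balls, arXiv:1201.6440.

\bibitem[L]{L} J. Lebl, Addendum to Uniqueness of certain polynomials constant on a line, arXiv:1302.1441.

\bibitem[LL]{LL} J. Lebl and D. Lichtblau, Uniqueness of certain polynomials constant on a line, {\it Linear Algebra Appl.} 433 (2010), 824--837; arXiv:0808.0284.

\end{thebibliography}

\end{document}
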